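# Quintessence with a cosmological constant: global dynamics and optimal bounds on the early contribution of the scalar field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a dark sector made of a cosmological constant and canonical scalar fields, in the presence of matter and radiation. For the three-parameter family of potentials considered by Sahoo, Roy and Mondal, we give the late-time state as an explicit function of the initial data, together with the rate of approach for every runaway orbit. Our main result concerns the early contribution of the scalar sector. Suppose that, for any number of fields, the logarithmic slope of the potential along one fixed direction is at least $\ell$. Then either the scalar sector dominates at the big bang, or $\Omega_\phi\le C/\ell^2$ at all times. We characterize the optimal constant and prove that $7.5<C\le7.84$. In a matter background the optimal constant is about $4.45$ and is fixed by the critical Bonnor–Ebert sphere. We also prove a matching lower bound on the first peak of $\Omega_\phi$. Neither bound requires a slowly varying slope. Finally, for steepening potentials that become steep enough, the peak can be placed at any redshift, including before recombination.

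## I. Introduction

The accelerated expansion of the universe [1] is usually attributed to a cosmological constant. The Hubble tension has drawn attention to dark sectors with further components, in particular a scalar field that briefly carries about ten percent of the energy before recombination [2]. Such a multi-component model raises two dynamical questions: which component survives at late times, and how large the scalar contribution can be at early times.

Sahoo, Roy and Mondal [3] examined both questions for quintessence with a cosmological constant, using the parametrization of potentials of Ref. [4]. From fixed points and numerical plots they concluded that the attractors are dominated by $\Lambda$ or shared between $\Lambda$ and the field. Their numerical solutions show an early peak $\Omega_\phi\approx0.1$, which they locate deep in the matter era and not before recombination.

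On the late-time side, Rendall [5] proved convergence to de Sitter expansion for regular potentials with a positive lower bound, with exponential rates at nondegenerate minima. Further asymptotic results appear in Refs. [6,7], the latter for asymptotically bounded slopes. Quadratic potentials are treated globally in Ref. [8], and fields in a vacuum-dominated background in Ref. [9].

On the early-time side, an exponential potential of slope $\lambda$ has a scaling solution with $\Omega_\phi=4/\lambda^2$ during radiation domination [10]. This value is not an upper bound, because a thawing field overshoots it. Copeland et al. [11] estimated the overshoot by matching approximate solutions, assuming that the slope varies slowly near the peak. Particular models are studied in Refs. [12,13]. Giarè and Sakstein [14] derived a hierarchy of slopes from the fixed points, and noted that rapidly varying slopes need a separate analysis.

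In this paper we prove optimal inequalities for the peak, valid for any number of fields and for arbitrarily rapid variation of the slope. We build on two earlier ideas. Agrawal et al. [15] showed that the exponential trajectory is extremal for one field in a matter background, and used it to bound the present equation of state. Shiu, Tonioni and Tran [16] obtained late-time bounds for multi-exponential potentials by projecting on a fixed direction in field space. The convergence argument in our late-time analysis is close to Rendall's. What we add there is the explicit limit, the treatment of singular potentials, and the nonexponential rates.

Sections II–IV set up the equations. Section V determines the late-time behavior. Section VI treats the height, the decay and the epoch of the early peak, and Section VII concludes. All results are derived analytically.

## II. Mathematical Background

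We take an expanding, spatially flat FLRW universe and set $8\pi G=1$. It contains canonical fields $\phi=(\phi_1,\dots,\phi_n)$ with a $C^2$ potential $V>0$, and a background of density $\rho_b>0$:

$$
3H^2=\rho_\phi+\rho_b,\qquad \rho_\phi=\tfrac12|\dot\phi|^2+V, \tag{1}
$$

$$
\ddot\phi+3H\dot\phi+\nabla V=0,\qquad \dot\rho_b=-3H\gamma_b\rho_b. \tag{2}
$$

In the *full model* the background consists of matter, radiation and a positive cosmological constant:

$$
\rho_b=\rho_m+\rho_r+\rho_\Lambda,\qquad \gamma_b=\frac{\rho_m+\frac43\rho_r}{\rho_b}.
$$

Here $\gamma_b$ decreases from $4/3$ to $0$. It satisfies $\gamma_b\ge1$ while $\rho_r\ge3\rho_\Lambda$, which means roughly $z>11$. We also use single-fluid backgrounds, for which $\gamma_b$ is constant.

As usual, $\Omega_j=\rho_j/3H^2$. A prime denotes $d/dN$ with $N=\ln a$, and the subscript $i$ marks initial values.

## III. The Dynamical System

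The standard variables are

$$
x=\frac{\dot\phi}{\sqrt6H},\qquad y^2=\frac{V}{3H^2},\qquad \lambda=-\frac{\nabla V}{V}.
$$

For one field, Refs. [3,4] close the system by requiring

$$
\frac{d\lambda}{d\phi}=-f(\lambda),\qquad f=\alpha_0+\alpha_1\lambda+\alpha_2\lambda^2. \tag{3}
$$

The potential is then defined on the maximal interval $J$ on which $\lambda$ is finite. A finite endpoint $\phi_e$ of $J$ requires $\alpha_2\ne0$, and near it $\lambda\sim1/[\alpha_2(\phi-\phi_e)]$. At such an endpoint $V\to\infty$ if $\alpha_2>0$, and $V\to0$ if $\alpha_2<0$.

We assume Eq. (3) only in Section V.

## IV. Polar Form of the System

For one field, write $x=r\cos\theta$ and $y=r\sin\theta$ as in Ref. [3], and put $s=\sqrt6\cos\theta$. Closely related variables are used in Ref. [17]. For any number of fields we define

$$
r=\sqrt{\Omega_\phi},\qquad s=\frac{\sqrt3\,\dot\phi}{\sqrt{\rho_\phi}},\qquad b=3-\tfrac12|s|^2=\frac{3V}{\rho_\phi}>0.
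$$

Then $|s|^2=3(1+w_\phi)$ and $\rho_\phi'=-|s|^2\rho_\phi$. Equations (1) and (2) become

$$
r'=\tfrac12r(1-r^2)(3\gamma_b-|s|^2),\qquad s'=b\,(\lambda r-s),\qquad \phi'=rs. \tag{4}
$$

The amplitude of $V$ does not appear in Eq. (4). It enters only through $r_i$.

## V. Stability Analysis

In this section we consider one field in the full model, with a potential obeying Eq. (3).

### A. The Λ-dominated era and the era shared with the scalar field

For $\lambda_i\neq0$, define

$$
I=\int_0^{\lambda_i}\frac{\lambda\,d\lambda}{f(\lambda)}
$$

if $f>0$ on the segment from $0$ (excluded) to $\lambda_i$ (included), and $I=\infty$ otherwise. The integral is finite exactly when $(\alpha_0,\alpha_1)\ne(0,0)$. For $\lambda_i=0$, put $I=0$ if $\alpha_0\ge0$ and $I=\infty$ if $\alpha_0<0$.

**Theorem 1.** *Every orbit either reaches $V=0$ in finite time, which requires $\alpha_2<0$, or exists for all later times. In the second case $x,\Omega_m,\Omega_r\to0$ and*

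$$
\Omega_\phi\to\Omega_\infty=\frac{y_i^2e^{-I}}{y_i^2e^{-I}+\Omega_{\Lambda i}}. \tag{5}
$$

*The only exceptions to Eq. (5) are orbits tending to a strict maximum of $V$. They require $\alpha_0<0$ and form a set of measure zero.*

*Proof.* We first show that $\inf V=V_ie^{-I}$. Follow the potential downhill from a point with $\lambda_i\ne0$. If $f$ is not positive on the whole segment, Eq. (3) keeps $|\lambda|$ away from zero, so $V\to0$. Otherwise $\lambda\to0$, and $d\ln V/d\lambda=\lambda/f$ shows that $\ln V$ drops by $I$.

If $\lambda_i=0$, then $V$ is constant, at a minimum or at a maximum, according as $\alpha_0$ is zero, positive or negative. Since $\lambda(\phi)$ is constant or strictly monotone, a nonconstant $V$ has at most one critical point. With a minimum, $V\to\infty$ at both ends of $J$. With a maximum, $V\to0$ at both ends. This establishes the formula for $\inf V$.

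Next, $\dot\rho_\phi=-3H\dot\phi^2$, and $H$ is nonincreasing with $H\ge\sqrt{\rho_\Lambda/3}$. Hence $V$ and $\dot\phi$ are bounded, and an orbit can end only at a zero of $V$. On a complete orbit, $H\to H_\infty>0$, $\rho_m,\rho_r\to0$, and $\int\dot\phi^2dt<\infty$.

The case of constant $V$ is immediate. If $V$ has a minimum, the orbit in $(\phi,\dot\phi,\rho_m,\rho_r)$ stays in a compact set. LaSalle's principle, applied to the total energy density, gives convergence to the minimum.

In the remaining cases, $d(a^3\dot\phi)/dt=-a^3V_\phi$ shows that a field moving downhill never stops. So $\phi$ is eventually monotone, and there are three possibilities.

- It tends to an interior point of $J$. Then $V_\phi=0$ there, since otherwise $\dot\phi\to-V_\phi/3H_\infty\neq0$. This point is the maximum.
- It climbs toward an end of $J$. Then $a^3|\dot\phi|$ decreases, so the distance travelled is finite. The endpoint is finite and $V\to\infty$, which contradicts the energy bound.
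- It descends toward an end of $J$. Then $V\to\inf V$.

Since $\rho_\phi$ and $V$ converge, so does $\dot\phi^2$, and integrability forces its limit to be zero. This gives Eq. (5) unless the orbit tends to the maximum.

At the maximum, $V_{\phi\phi}=\alpha_0V<0$. The eigenvalues are $-3H$, $-4H$ and the roots of $\mu^2+3H\mu+\alpha_0V=0$. The point is hyperbolic with one positive eigenvalue, so its stable manifold has measure zero. ∎

Apart from the exceptional orbits, the shared attractor, called $ec1$ in Ref. [3], is reached exactly when $I<\infty$. No upper limit on $\alpha_0$ is needed.

For $\alpha_0=0$ there are arbitrarily small $\lambda_i\neq0$ with $I=\infty$, namely those with $\alpha_1\lambda_i\le0$. The points of $ec1$ with $r>0$ are therefore unstable when $\alpha_0=0$. This corrects the stability inferred numerically in Ref. [3].

### B. The rate of approach

**Proposition 1.** *If $\phi$ is unbounded, then $w_\phi\to-1$ and one of the laws in Table I holds.*

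| Limit of the slope | Parameters | Behavior as $N\to\infty$ |
|---|---|---|
| $\lambda_*\ne0$ | $f(\lambda_*)=0$ | $\Omega_\phi\sim1/(\lambda_*^2N)$ |
| infinite | $\alpha_1=\alpha_2=0,\ \alpha_0<0$ | $\Omega_\phi\sim1/(-2\alpha_0N\ln N)$ |
| infinite | $\alpha_2=0,\ \alpha_1\ne0$ | $\Omega_\phi\sim1/(\alpha_1^2N\ln^2N)$ |
| $0$ | $\alpha_0=\alpha_1=0,\ \alpha_2>0$ | $\Omega_\phi\sim\text{const}\cdot N^{-1/(1+2\alpha_2)}$ |
| $0$ | $\alpha_0=0,\ \alpha_1\ne0$ | $\Omega_\infty>0,\ \ \lambda\sim1/(\alpha_1\Omega_\infty N)$ |

*Table I. Late-time behavior of runaway orbits.*

*Proof.* By Eq. (3), the five rows exhaust the possibilities. Put $L=\ln(1/V)$, so that $d\lambda/dL=-f/\lambda$. In rows 2, 3 and 4 this gives, respectively,

$$
\lambda^2\sim-2\alpha_0L,\qquad \lambda^2\sim\alpha_1^2L^2,\qquad \lambda^2\propto V^{2\alpha_2}.
$$

In every row, therefore, $\lambda^2V\to0$ and $V_{\phi\phi}=(\lambda^2+f)V\to0$.

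The ratio $\chi=-\dot\phi/V_\phi$ is eventually positive and obeys

$$
\dot\chi=1-3H\chi+V_{\phi\phi}\chi^2.
$$

If $\chi\to\infty$, then $\ddot\phi/\dot\phi=-3H+1/\chi\to-3H_\infty$, and $\phi$ would be bounded. We may thus choose $K>\max(\liminf\chi,\,2/3H_\infty)$. At late times $\dot\chi<0$ whenever $\chi=K$, so $\chi$ is eventually bounded by $K$. The last term of the equation then tends to zero, and $\chi\to1/3H_\infty$.

It follows that $\dot\phi^2/V=\chi^2\lambda^2V\to0$. In rows 1–4, $Z=\rho_\Lambda/V$ satisfies $\Omega_\phi\sim1/Z$ and $Z'=\rho_\Lambda\lambda^2\chi/H\sim\lambda^2$. In row 5, $\phi'\sim\Omega_\infty\lambda$, so $\lambda'\sim-\alpha_1\Omega_\infty\lambda^2$. Integrating these relations gives the table. ∎

## VI. Analytical Investigation of the Early Contribution

We now drop Eq. (3). Until Section VI.E the number of fields is arbitrary.

### A. The extremal curve

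Fix $0<\gamma<2$, put $\sigma=\sqrt{3\gamma}$, and let $\sigma<\ell\le\infty$. For real numbers $0\le s<R<\ell$, consider

$$
\frac{dR}{ds}=h(s)\,G(s,R),\qquad h=\frac{\sigma^2-s^2}{6-s^2},\qquad G=\frac{R\,(1-R^2/\ell^2)}{R-s}. \tag{6}
$$

For finite $\ell$ and $R=\ell r$, this is the orbit equation of Eq. (4) with $\lambda\equiv\ell$ and $\gamma_b\equiv\gamma$. The function $h$ is decreasing, and $G$ is positive and nonincreasing in $R$.

**Lemma 1.** *Equation (6) has exactly one solution $R_\ell$ on $(0,\sigma)$ with $s<R_\ell<\ell$ and $R_\ell(0^+)=0$. It is increasing and satisfies $R_\ell\le2s$. A supersolution obeying the same conditions lies above it, and a subsolution lies below it. Moreover, $R_\ell(\sigma)\uparrow R_\infty(\sigma)$ as $\ell\uparrow\infty$.*

*Proof.* Wherever a subsolution exceeds a supersolution, their difference is nonincreasing, by the monotonicity of $G$. The difference vanishes at $s=0$, so it is never positive. This proves comparison and uniqueness.

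For existence, start from $R(0)=\varepsilon\in(0,\ell)$. The solution stays below $\ell$ and below $\varepsilon+2s$. Given $s_1<\sigma$, choose $c>0$ so small that

$$
h(s_1)\left[1-(1+c)^2s_1^2/\ell^2\right]>c.
$$

Then $hG>1+c$ on the line $R=(1+c)s$ for $0<s\le s_1$, so the solution stays above that line. In this region $G\le(1+c)/c$. The monotone limit $\varepsilon\downarrow0$ therefore passes through the integral form of Eq. (6).

Finally, $G$ increases with $\ell$, so $R_\ell$ does too. The same dominated convergence argument identifies the limit with $R_\infty$ on $(0,\sigma)$. Monotonicity in $s$ extends this to the endpoint. ∎

We define

$$
P_\gamma(\ell)=\frac{R_\ell(\sigma)^2}{\ell^2},\qquad C_\gamma=R_\infty(\sigma)^2,\qquad\text{so that}\qquad \ell^2P_\gamma(\ell)\uparrow C_\gamma. \tag{7}
$$

### B. The height of the peak

**Theorem 2.** *Suppose that $0\le\gamma_b\le\gamma<2$, and that a constant unit vector $e$ satisfies $e\cdot\lambda\ge\ell>\sqrt{3\gamma}$ along the solution.*

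*(a) If these conditions hold on $[N_i,N]$ and $e\cdot\dot\phi_i\ge0$, then*

$$
\sqrt{\Omega_\phi(N)}\le\sqrt{P_\gamma(\ell)}+\sqrt{\Omega_{\phi i}}.
$$

*(b) If they hold on $(-\infty,N]$, then either $\Omega_\phi\to1$ as $a\to0$, or*

$$
\Omega_\phi(N)\le P_\gamma(\ell)\le\frac{C_\gamma}{\ell^2}. \tag{8}
$$

*(c) Neither $P_\gamma(\ell)$ nor $C_\gamma$ can be replaced by a smaller number.*

*Proof.* Put $R=\ell r$ and $u=e\cdot s$. Equation (4) gives $u'\ge b(R-u)$, so the condition $u\ge0$ is preserved. Fix $k>1$ and define, for $u\ge0$,

$$
B(u)=k^2R_\ell\big(\min(u/k,\sigma)\big),\qquad h_k(u)=k\max\big(h(u/k),0\big),\qquad D=R-B(u).
$$

Suppose that $D>0$. If $0<u<k\sigma$, then $R>kR_\ell(u/k)>u$. Comparing the two factors of $G$ separately gives $G(u/k,R_\ell(u/k))\ge G(u,R)$. Hence

$$
\frac{dB}{dN}\ge h_k(u)\,G(u,R)\,b\,(R-u)=b\,h_k(u)\,R\,(1-r^2).
$$

For $u>k\sigma$ the first and last expressions both vanish. At $u=0$ and $u=k\sigma$ we have $R>B(u)\ge u$, so $u'>0$, and these values occur only at isolated instants.

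Since $h_k$ is nonincreasing and $u\le|s|$, at all other instants with $D>0$ we have

$$
D'\le\tfrac12R(1-r^2)\Big[\sigma^2-|s|^2-(6-|s|^2)\,h_k(|s|)\Big].
$$

The bracket is negative for $|s|>\sigma$. For $|s|\le\sigma$ it equals $(6-|s|^2)\,[h(|s|)-k\,h(|s|/k)]$, which is also negative. It is continuous on $0\le|s|\le\sqrt6$, so there is a constant $c_k>0$ with

$$
D'\le-c_kR\,(1-r^2)\qquad\text{when } D>0. \tag{9}
$$

In particular, $\max(D,0)$ is nonincreasing.

(a) It follows that $R(N)\le k^2R_\ell(\sigma)+R(N_i)$. Now let $k\downarrow1$.

(b) The quantity $a^3e\cdot\dot\phi$ has time derivative $a^3V\,e\cdot\lambda>0$. If it is ever negative, then $\rho_\phi\ge\text{const}\cdot a^{-6}$ at earlier times. Since $\rho_b\le\text{const}\cdot a^{-3\gamma}$ there, $\Omega_\phi\to1$ as $a\to0$.

Otherwise $u\ge0$ throughout. Suppose that $\Omega_\phi(N)>P_\gamma(\ell)$, and choose $k$ so close to 1 that $d=D(N)>0$. At all earlier times $d\le D\le R\le\ell$. Equation (9) then shows that $\int_{-\infty}^N(1-r^2)\,dN$ is finite. The integrand has a bounded derivative, so it tends to zero as $a\to0$.

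(c) Take $V\propto\exp(-\ell\,e\cdot\phi)$ and $\gamma_b\equiv\gamma$, with motion along $e$. The graph of $R_\ell$ is an orbit on which $0<u'\le3u$. It leaves $r=0$ at $N=-\infty$, and on it $\sup\Omega_\phi=P_\gamma(\ell)$. Equation (7) gives the statement for $C_\gamma$. ∎

The theorem applies to the full model with $\gamma=4/3$. The constant in (a) remains optimal there. To see this, start on the graph of $R_\ell$ near the origin, let $N_i\to-\infty$, and use continuous dependence on $\gamma_b$.

A single field that begins in kinetic domination is also covered once $\Omega_\phi$ passes a local minimum with the field moving downhill. At such a minimum in the full model, $s^2=3\gamma_b$ and $(s^2)'\le3\gamma_b'\le0$. This gives $R\le u$, hence $D\le0$, and Eq. (8) holds from then on.

A bound on the slope from above gives the reverse inequality.

**Theorem 3.** *Release the fields from rest at $N_i$, and suppose that $r'$ has a first zero at $N_p$. If $|\lambda|\le\ell$ and $\gamma_b\ge\gamma$ on $[N_i,N_p]$, with $\ell>\sqrt{3\gamma}$, then $\Omega_\phi(N_p)\ge P_\gamma(\ell)$.*

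*Proof.* Put $R=\ell r$ and $v=|s|$, so that $v'\le b(R-v)$ wherever $v>0$. Since $v(N_p)^2=3\gamma_b\ge\sigma^2$, there is a first time $N_1\le N_p$ at which $v=\sigma$.

Initially $R>R_\ell(v)=0$. At any time before $N_1$ with $R<R_\ell(v)$,

$$
\frac{dR_\ell(v)}{dN}\le b\,h(v)\,G(v,R_\ell(v))\,(R-v)\le b\,h(v)\,R\,(1-r^2)\le R'.
$$

The middle step is trivial if $R\le v$, and follows from the monotonicity of $G$ otherwise. Hence $R-R_\ell(v)$ cannot become negative, and $R(N_p)\ge R(N_1)\ge R_\ell(\sigma)$. ∎

As an application, let $V=\sum_jV_j\exp(-\lambda_j\cdot\phi)$ with all $V_j>0$. The vector $\lambda$ lies in the convex hull of the $\lambda_j$. In Theorem 2 we may therefore take $\ell$ to be the distance from the origin to that hull, the quantity that governs the late-time bounds of Ref. [16]. For independent exponentials with slopes $\ell_j$, Eq. (8) becomes

$$
\Omega_\phi\le C_\gamma\sum_j\ell_j^{-2},
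$$

whatever the amplitudes and thawing times of the individual fields.

### C. The constants for the matter and radiation eras

**Proposition 2.** *Let $\psi$ solve the isothermal Lane–Emden equation*

$$
\psi_{\xi\xi}+\frac2\xi\psi_\xi=e^{-\psi},\qquad \psi(0)=\psi_\xi(0)=0,
$$

*and let $\xi_*$ be the first point where $\psi_\xi^2=2e^{-\psi}$. Then*

$$
C_1=\tfrac32\,\xi_*^2\,e^{-\psi(\xi_*)},\qquad 7.5<\left(\tfrac{74}{27}\right)^2\le C_{4/3}\le\left(\tfrac{14}{5}\right)^2=7.84. \tag{10}
$$

*Proof.* Define

$$
E=\tfrac12\psi_\xi^2+e^{-\psi},\qquad s=\frac{\sqrt3\,\psi_\xi}{\sqrt E},\qquad R=\frac{\sqrt3}{2}\,\xi\sqrt E,\qquad N=\tfrac23\ln\xi.
$$

Using $E_\xi=-2\psi_\xi^2/\xi$, we find $R'=\frac12R(3-s^2)$ and $s'=(3-\frac12s^2)(R-s)$.

As $\xi\to0$, both $R$ and $s$ tend to zero and $R/s\to3/2$. While $s<\sqrt3$ the inequality $R>s$ persists, because $(R-s)'>0$ wherever $R=s$. By Lemma 1, this curve is the graph of $R_\infty$ for $\gamma=1$. It reaches $s=\sqrt3$ at $\xi_*$, where $E=2e^{-\psi}$. This gives $C_1$.

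The bounds on $C_{4/3}$ are proved in the Appendix. ∎

The condition defining $\xi_*$ locates the first maximum of $\xi^2\psi_\xi e^{-\psi/2}$. This is the stability limit of a pressure-confined isothermal sphere [18]. Its standard values, $\xi_*\approx6.451$ and $e^{\psi(\xi_*)}\approx14.04$, give $C_1\approx4.45$.

Published numerical solutions lie close to these limits. For the exponential example of Ref. [3], $C_1/6.59^2\approx0.10$, which is the matter-era peak reported there. Reference [12] reports a radiation-era peak of $3.39\%$ at slope 15, while $7.84/15^2\approx3.48\%$.

### D. The decay after the peak

Equation (4) gives the identity

$$
\left(\ln\frac{V^2}{\rho_\phi}\right)'=|s-\lambda r|^2-|\lambda|^2\Omega_\phi.
$$

At a peak in the full model, $V/\rho_\phi=1-\gamma_b/2\ge1/3$. Also $V^2/\rho_\phi\le\rho_\phi$ at all times. Integrating from the peak, we obtain for every positive potential

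$$
\int_{N_p}^N|\lambda|^2\,\Omega_\phi\,dN\ \ge\ \ln\frac{\rho_\phi(N_p)}{9\rho_\phi(N)}. \tag{11}
$$

Consider a single field that is negligible at the big bang and peaks at $\Omega_\phi=0.1$. By Eqs. (8) and (10), it must have visited a point with $|\lambda|<8.9$.

Suppose further that $\Omega_\phi\le0.1\,e^{-(N-N_p)}$ for the next five e-folds, with $\gamma_b\ge1$. Then $\rho_\phi$ falls by a factor of at least $e^{20}$, while $\int\Omega_\phi\,dN\le0.1$. Equation (11) forces $|\lambda|>13$ somewhere after the peak.

For such histories, the need for a steeper second slope found in Ref. [14] therefore holds without any assumption of slow variation.

### E. The epoch of the peak

We return to one field, released from rest at $\phi=0$. Call the potential *steepening* if $\lambda$ is positive and nondecreasing on $[0,\phi_+)$, where either $\phi_+=\infty$ or $V\to0$ at $\phi_+$.

All eight parameter ranges in the numerical study of Ref. [3] have $f(\lambda_i)\le0$. After the reflection $\phi\to-\phi$ they are steepening, and they all have $\sup\lambda>6$.

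**Theorem 4.** *Fix the shape $\lambda(\phi)$ of a steepening potential in the full model.*

*(a) Suppose that $\sup\lambda^2>64/15$, and choose any $N_*$ and any $\varepsilon\in(0,1)$. For every sufficiently early $N_i$, there is an amplitude with $r_i\le\varepsilon$ for which the first peak of $\Omega_\phi$ occurs exactly at $N_*$.*

*(b) The first peak is the global maximum of $\Omega_\phi$. If $\gamma_b\ge1$ at that peak, its height is at least the supremum of $\Omega_\phi$ for the same shape and the same $r_i$ in a pure matter background.*

*Proof.* Let $N_p\le\infty$ be the first zero of $r'$. Before $N_p$ we have $s^2<4$, so $\phi'<2$ and $V>\frac13\rho_{\phi i}e^{-4(N-N_i)}$. The solution therefore exists up to $N_p$.

On this interval $g=\lambda r-s$ satisfies $g'=(\lambda r)'-bg\ge-bg$. Hence $g>0$ and $s'=bg>0$. Since $s$ increases while $\gamma_b\to0$, the time $N_p$ is finite. At $N_p$ we have $(3\gamma_b-s^2)'<0$. The peak is thus nondegenerate, and $N_p$ depends continuously on the data and on the background.

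(a) As $r_i\to0$, the solution tends to $r=s=\phi=0$ on bounded intervals, so $N_p\to\infty$. By the intermediate value theorem, it suffices to show that $N_p-N_i$ stays bounded as $N_i\to-\infty$ with $r_i=\varepsilon$. By continuous dependence, this follows if the solution with $\gamma_b\equiv4/3$ has a peak.

Suppose that it has none. Then $r$, $s$ and $\lambda$ increase to limits $r_\infty\le1$, $s_\infty\le2$ and $\lambda_\infty$. Since $\phi'=rs$ is eventually bounded away from zero, $\lambda_\infty=\sup\lambda>2$.

The equation $s'=bg$, with $b\ge1$, forces $\lambda_\infty r_\infty=s_\infty$. Thus $r_\infty<1$, and the equation for $r$ forces $s_\infty=2$. The ratio $q=g/(2-s)$ obeys

$$
q'\ge\tfrac12\lambda r(1-r^2)(2+s)-\tfrac14b+b\left(q-\tfrac12\right)^2.
$$

The first two terms on the right tend to $4(1-4/\lambda_\infty^2)-\frac14$, which is positive because $\lambda_\infty^2>64/15$. So $q$ blows up in finite time, a contradiction.

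(b) On $[N_i,N_p]$, write $s=S(r)$, $\phi=\Phi(r)$ and $\gamma_b=\hat\gamma(r)$, and put $r_p=r(N_p)$. Extend $S$ and $\Phi$ by zero for $r\le r_i$. They are continuous and nondecreasing, and locally Lipschitz for $r<r_p$.

We claim that the set

$$
\mathcal K=\{r\le r_p,\ \ s\ge S(r),\ \ \phi\ge\Phi(r)\}
$$

is forward invariant for Eq. (4) in any background with $\tilde\gamma_b\le\gamma_b(N_p)$.

A solution starting in $\mathcal K$ keeps $s\ge0$ and $\phi\ge0$. The differences $\Delta_1=S(r)-s$ and $\Delta_2=\Phi(r)-\phi$ can therefore be positive only if $r>r_i$. For $r_i<r<r_p$,

$$
\Delta_1'\le\tfrac12\frac{dS}{dr}\,r(1-r^2)\big(3\hat\gamma(r)-s^2\big)-b\,\big(\lambda(\phi)r-s\big),
$$

$$
\Delta_2'\le\tfrac12\frac{d\Phi}{dr}\,r(1-r^2)\big(3\hat\gamma(r)-s^2\big)-rs.
$$

Both right-hand sides vanish at $(s,\phi)=(S,\Phi)$. The first is nonincreasing in $\phi$. The second is nonincreasing in $s\ge0$ and independent of $\phi$.

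Hence $\Delta=\max(\Delta_1,0)+\max(\Delta_2,0)$ satisfies $\Delta'\le\text{const}\cdot\Delta$ almost everywhere, on any compact time interval where $r<r_p$. Gronwall's inequality gives $\Delta=0$ there.

It remains to consider a point of $\mathcal K$ with $r=r_p$. There $s\ge S(r_p)$ and $S(r_p)^2\ge3\tilde\gamma_b$. If $s=S(r_p)$, then $s'\ge b\,g(N_p)>0$. In either case, immediately afterwards $s>S(r_p)$, $\phi>\Phi(r_p)$ and $r<r_p$. The solution stays in $\mathcal K$, which proves the claim.

Applying the claim to the original solution after $N_p$ gives the first statement. Applying it to the pure matter solution starting from $(r,s,\phi)=(r_i,0,0)$ gives the second. ∎

The threshold $64/15$ is the value at which the radiation scaling point becomes a spiral [10].

Peaks before recombination were known for particular potentials [11–13]. Theorem 4 shows that they occur for every shape studied numerically in Ref. [3], with at least the height attained in a matter background. The matter-era redshifts found there result from the chosen initial amplitude.

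## VII. Conclusion

For quintessence with a cosmological constant and the potentials of Ref. [3], Eq. (5) gives the late-time state directly from the initial data. Runaway orbits approach it at the rates in Table I.

At early times, the slope of the potential limits the scalar contribution. For any number of fields with slope at least $\ell$ along a fixed direction, every solution that is not scalar dominated at the big bang obeys

$$
\Omega_\phi\le\frac{C_{4/3}}{\ell^2}\le\frac{7.84}{\ell^2}.
$$

The constant $C_{4/3}$ is optimal and is almost twice the scaling value 4. For sufficiently steep steepening potentials, the epoch of the peak can be chosen freely through the amplitude.

These results concern the homogeneous background with $V>0$. We have not continued orbits through zeros of the potential, and the upper bound is uninformative for a field released near a hilltop, where $\ell$ is small. Whether a given peak relieves the Hubble tension also depends on perturbations, which we have not considered.

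## Appendix: Bounds on the radiation constant

Take $\sigma=2$ and $\ell=\infty$ in Eq. (6). Write $R=s\,p(\tau)$ with $\tau=s^2\in[0,4]$ and $p>1$. Then $R$ is a supersolution if

$$
F[p]=(6-\tau)(p-1)\Big(p+2\tau\frac{dp}{d\tau}\Big)-(4-\tau)\,p
$$

is nonnegative, and a subsolution if $F[p]$ is nonpositive. Put $\eta=4-\tau\in[0,4]$ and

$$
p_+=\frac53-\frac{\tau}{5(7-\tau)},\qquad p_-=\frac53-\frac{2\tau}{9(7-\tau)}.
$$

Both functions decrease, with $p_+(4)=7/5$ and $p_-(4)=37/27$, so both exceed 1.

For $p_+$, expansion gives

$$
\begin{aligned}
\tfrac{225}{7}(7-\tau)^3F[p_+]&=(6-\tau)(70-13\tau)(175-59\tau+4\tau^2)-15(4-\tau)(25-4\tau)(7-\tau)^2\\
&=\tau\,(8\eta^3-21\eta+27).
\end{aligned}
$$

The cubic is at least 6 on $[0,1]$ and is increasing for $\eta\ge1$. Hence $F[p_+]\ge0$.

For $p_-$,

$$
\begin{aligned}
81(7-\tau)^3F[p_-]&=(6-\tau)(42-8\tau)(735-252\tau+17\tau^2)-9(4-\tau)(105-17\tau)(7-\tau)^2\\
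&=-\tau\,\big[5+\eta\,(177+51\eta-17\eta^2)\big].
\end{aligned}
$$

The quadratic is concave, and equals 177 at $\eta=0$ and 109 at $\eta=4$. Hence $F[p_-]\le0$.

Lemma 1 now gives $74/27\le R_\infty(2)\le14/5$, which completes the proof of Eq. (10).
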